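\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Hessian estimate by one barrier]{A barrier proof of Hessian estimates for almost convex solutions to quadratic Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an explicit interior Hessian bound for almost convex solutions to the quadratic Hessian equation from a single application of the maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof of the Hessian estimate of McGonagle, Song, and Yuan [MSY] for the equation
\[
\sigma_{2}(D^{2}u)=\sum_{1\leq i<j\leq n}\lambda_{i}\lambda_{j}=1,
\]
where $n\geq2$ and $\lambda_{1}\geq\cdots\geq\lambda_{n}$ denote the eigenvalues of $D^{2}u$.

\begin{theorem}
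Suppose that $u$ is smooth on $B_{R}(0)\subset\mathbb{R}^{n}$, with $\sigma_{2}(D^{2}u)=1$ and $D^{2}u\geq-\frac{\sqrt{2}}{n-1}\,I$. Then
\[
|D^{2}u(0)|\leq\exp\left[C(n)\left(1+\Vert Du\Vert_{L^{\infty}(B_{R}(0))}/R\right)^{10}\right].
\]
\end{theorem}

The hypothesis in [MSY] is almost convexity, that is, $D^{2}u\geq\big[\delta-\sqrt{2/[n(n-1)]}\,\big]I$ with $\delta>0$. Since $\sqrt{2/[n(n-1)]}<\sqrt{2}/(n-1)$, Theorem 1.1 contains their theorem, with a bound that is explicit and independent of $\delta$.

No assumption on the Hessian is needed in dimension two (Heinz [H]) or three (Warren--Yuan [WY]). In general dimension, Guan and Qiu [GQ] gave a pointwise proof when $\sigma_{3}(D^{2}u)$ is bounded below, and Mooney [M] gave a short proof for convex solutions based on the Pogorelov-type estimate of Chou--Wang [CW]. Almost convexity implies neither condition when $n\geq3$.

The earlier proofs that reach almost convex solutions all draw on further theory. The compactness argument of [MSY] uses the Legendre--Lewy transformation, the Evans--Krylov--Safonov theory, and a constant rank theorem. Shankar and Yuan treated all semiconvex solutions in [SY1], by a Jacobi inequality, a mean value inequality in Legendre--Lewy coordinates, and integration by parts. Their proof in [SY3], which also settles dimension four, combines a doubling inequality with an Alexandrov-type theorem and Savin's small perturbation theorem. Recently Li and Wu [LW] removed every convexity assumption in all dimensions. They solve an auxiliary Dirichlet problem, separate its solution from $u$ on a small ball, propagate the separation, and then apply [CW].

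Our proof uses only the Cauchy--Schwarz inequality and the second derivative test at one maximum point. Where $\Delta u$ is large, $(\Delta u)^{-1/3}$ is a supersolution of the linearized equation (Step 1), and the coefficients of that equation have simple lower bounds (Step 2). Add a quadratic polynomial to $u$ to get a uniformly convex function $v$, and set
\[
\phi=\tfrac{3}{5}|Dv|^{5/3}-v.
\]
Because $5/3>1$, an exponential of $\phi$ is a subsolution where $\Delta u$ is large (Step 3). Because $5/3<2$, the function $\phi$ is negative on the boundary of a large ball and has a cusp at the center. Comparing the subsolution with the supersolution gives the estimate (Step 4).

Steps 1 and 2 are known, and we include short proofs. Step 1 is the trace Jacobi inequality, due to Qiu [Q] in dimension three and to Shankar--Yuan [SY2, SY3] in higher dimensions. For the bounds in Step 2, see Chang--Yuan [CY] and [SY3]. Gradient terms in test functions go back to Pogorelov [P]. The exponential cutoff is Korevaar's [K], and was adapted to Hessian estimates by Shankar [S]; see also [LW]. The new ingredient is the function $\phi$. The test functions of [SY3, S, LW] work outside a small inner ball, on which a separate argument is required, while $\phi$ leaves no such ball.

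The price is that the size of the lower Hessian bound matters. We do not recover the more general theorems of [SY1, SY3, LW], and the exponent $10$ is not optimal.

\section{Proof}

Write $S=\Delta u$, so that the equation reads
\begin{equation}\label{eq}
S^{2}=2+|D^{2}u|^{2}.
\end{equation}
Thus $|D^{2}u|<|S|$, and $S$ does not change sign. If $S<0$, the lower Hessian bound gives $|S|\leq2\sqrt{2}$ and we are done. So let $S>0$. Then the matrix $(F_{ij})=S\,I-D^{2}u$ is positive definite, and we put
\[
\Delta_{F}f=\sum_{i,j}F_{ij}f_{ij},\qquad|\nabla_{F}f|^{2}=\sum_{i,j}F_{ij}f_{i}f_{j}.
\]
At any given point we use coordinates in which $D^{2}u=\operatorname{diag}(\lambda_{1},\dots,\lambda_{n})$, and write $F_{i}=S-\lambda_{i}$.

Halving the radius, we may assume that $u$ is smooth on $\overline{B}_{R}$. Let $L=2+2\Vert Du\Vert_{L^{\infty}(B_{R})}/R$. The scaling $u(\rho x)/\rho^{2}$ preserves the hypotheses, $L$, and $D^{2}u(0)$, so we may also assume
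\[
R=(24n)^{3}L^{5}.
\]
Define
\[
v=u-u(0)-Du(0)\cdot x+\frac{\kappa}{2}|x|^{2},\qquad\kappa=\frac{3}{2(n-1)}.
\]
Since $3/2-\sqrt{2}>1/12$, the eigenvalues $\mu_{i}=\lambda_{i}+\kappa$ of $D^{2}v$ exceed $1/(12n)$. Hence on $\overline{B}_{R}$
\begin{equation}\label{v}
v\geq\frac{|x|^{2}}{24n},\qquad\frac{|x|}{12n}\leq|Dv|\leq LR.
\end{equation}
From \eqref{eq} and its first and second derivatives,
\begin{equation}\label{lin}
\Delta_{F}v=2+\tfrac{3}{2}S,\qquad\Delta_{F}v_{i}=0,\qquad\Delta_{F}S=|D^{3}u|^{2}-|DS|^{2}.
\end{equation}

\bigskip

Step 1. \emph{Where $S\geq6$, we have $\Delta_{F}S^{-1/3}\leq0$.}

At such a point $t_{i}=\lambda_{i}/S\in[-1/4,1]$. Let $Q_{i}=u_{iii}^{2}+3\sum_{j\neq i}u_{ijj}^{2}$, so that $|D^{3}u|^{2}\geq\sum_{i}Q_{i}$. Differentiating \eqref{eq} gives $S_{i}=\sum_{j}t_{j}u_{ijj}$. By Cauchy--Schwarz and $\sum_{j}t_{j}^{2}\leq1$,
\[
S_{i}^{2}\leq\Big(t_{i}^{2}+\frac{1}{3}\sum_{j\neq i}t_{j}^{2}\Big)Q_{i}\leq\frac{1+2t_{i}^{2}}{3}\,Q_{i}.
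\]
Therefore
\[
\Delta_{F}S\geq\sum_{i}(Q_{i}-S_{i}^{2})\geq\sum_{i}\frac{2(1+t_{i})}{1+2t_{i}^{2}}\,(1-t_{i})S_{i}^{2}\geq\frac{4}{3}\sum_{i}(1-t_{i})S_{i}^{2}=\frac{4}{3}\frac{|\nabla_{F}S|^{2}}{S},
\]
where the last inequality follows from $3(1+t_{i})-2(1+2t_{i}^{2})=(1-t_{i})(1+4t_{i})\geq0$. This is equivalent to $\Delta_{F}S^{-1/3}\leq0$.

\bigskip

Step 2. \emph{Where $S\geq100n^{2}$, the number $T=S-4n^{2}$ satisfies}
\begin{equation}\label{coef}
\mu_{1}\geq T,\qquad F_{1}\mu_{1}^{2}\geq T,\qquad F_{i}\geq T\ \ (i\geq2),\qquad\Delta_{F}v<\tfrac{8}{5}T.
\end{equation}

Indeed, all $\mu_{i}$ are positive and $\mu_{1}\geq S/n$, so
\[
\frac{S}{n}\,\mu_{2}\leq\sigma_{2}(\mu)=1+\frac{3}{2}S+\frac{9n}{8(n-1)}\leq2S.
\]
Thus $\mu_{i}\leq2n$ for $i\geq2$. It follows that $F_{i}\geq S-2n$ for $i\geq2$, and that $\mu_{1}\geq S-2n^{2}$. By \eqref{eq}, $F_{1}=(S^{2}-\lambda_{1}^{2})/(S+\lambda_{1})\geq1/S$, so $F_{1}\mu_{1}^{2}\geq(S-2n^{2})^{2}/S\geq T$. The last inequality in \eqref{coef} is immediate from \eqref{lin}.

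\bigskip

Step 3. \emph{Let $\phi=\frac{3}{5}|Dv|^{5/3}-v$ and $N=4000$. At every point $x\neq0$ where $S\geq104n^{2}+2|Dv|^{1/3}$, we have $\Delta_{F}e^{N\phi}>0$.}

By \eqref{v}, $Dv\neq0$ at such a point. Put $m=|Dv|^{1/3}$ and $\omega=Dv/|Dv|$. Using $\Delta_{F}v_{i}=0$, we compute
\[
\phi_{i}=m^{2}\omega_{i}(\mu_{i}-m),\qquad\Delta_{F}\phi=\frac{1}{m}\sum_{i}\Big(1-\frac{\omega_{i}^{2}}{3}\Big)F_{i}\mu_{i}^{2}-\Delta_{F}v.
\]
Since $\sum_{i}\omega_{i}^{2}=1$, this gives
\[
\frac{m\,\Delta_{F}e^{N\phi}}{Ne^{N\phi}}=m\left(\Delta_{F}\phi+N|\nabla_{F}\phi|^{2}\right)=\sum_{i}\omega_{i}^{2}E_{i}-m\,\Delta_{F}v,
\]
where
\[
E_{i}=\sum_{j\neq i}F_{j}\mu_{j}^{2}+\tfrac{2}{3}F_{i}\mu_{i}^{2}+Nm^{5}F_{i}(\mu_{i}-m)^{2}.
\]
By \eqref{coef}, it suffices to show that $E_{i}\geq\frac{8}{5}mT$ for every $i$.

If $m\leq1/3$, then $E_{i}\geq\frac{2}{3}F_{1}\mu_{1}^{2}\geq2mT$. So suppose $m>1/3$, in which case $Nm^{4}\geq48$ and $Nm^{5}\geq16$. For $i=1$, we have $\mu_{1}\geq T\geq2m$, hence
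\[
E_{1}\geq\tfrac{1}{4}Nm^{5}F_{1}\mu_{1}^{2}\geq12mT.
\]
For $i\geq2$, Cauchy--Schwarz gives $m^{2}\leq\left(\frac{3}{2}+\frac{1}{16}\right)\left[\frac{2}{3}\mu_{i}^{2}+16(\mu_{i}-m)^{2}\right]$, hence
\begin{equation}\label{key}
E_{i}\geq T\left[1+\tfrac{2}{3}\mu_{i}^{2}+16(\mu_{i}-m)^{2}\right]\geq T\left[1+\tfrac{16}{25}m^{2}\right]\geq\tfrac{8}{5}mT.
\end{equation}

\medskip

\noindent\textbf{Remark.} Inequality \eqref{key} is where the size of the lower Hessian bound is essential. The loss $\frac{8}{5}m$ comes from $\Delta_{F}v=2+(n-1)\kappa S$, and $1+\frac{2}{3}m^{2}$ dominates $(n-1)\kappa m$ for all $m$ only if $(n-1)\kappa$ is not too large.

\bigskip

Step 4. By \eqref{v} and the choice of $R$, we have $|Dv|^{5/3}\leq(LR)^{5/3}=R^{2}/(24n)$, and so
\[
\phi\leq\frac{1}{24n}\Big(\frac{3}{5}R^{2}-|x|^{2}\Big).
\]
In particular $\phi\leq R^{2}$ in $B_{R}$ and $\phi\leq-1$ on $\partial B_{R}$, while $\phi(0)=0$. The function $\psi=e^{N\phi}-e^{-N}$ is thus nonpositive on $\partial B_{R}$ and at least $1/2$ at the origin. Consequently
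\[
A=\max_{\overline{B}_{R}}S^{1/3}\psi>0
\]
is attained at an interior point $x_{0}$, and $\psi\leq AS^{-1/3}$ with equality at $x_{0}$.

We have $x_{0}\neq0$. Otherwise the smooth function $f=v+N^{-1}\log(e^{-N}+AS^{-1/3})$ would vanish at the origin and satisfy
\[
f\geq\tfrac{3}{5}|Dv|^{5/3}\geq c(n)|x|^{5/3},\qquad c(n)>0,
\]
whereas a smooth nonnegative function vanishing at the origin is $O(|x|^{2})$.

So $\psi$ is smooth near $x_{0}$, and $\Delta_{F}(\psi-AS^{-1/3})\leq0$ at $x_{0}$. By Steps 1 and 3, this forces
\[
S(x_{0})<104n^{2}+2(LR)^{1/3}\leq3R.
\]
We conclude that
\[
|D^{2}u(0)|\leq S(0)\leq8A^{3}=8S(x_{0})\psi(x_{0})^{3}\leq24R\,e^{3NR^{2}}.
\]
As $R^{2}=(24n)^{6}L^{10}$, Theorem 1.1 follows. \qed

\bigskip

\end{document}
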